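\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Recentered selection: choosing the largest normal mean with Bechhofer's guarantee under every covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much harder does correlation make it to find the best of $k$ treatments? Suppose that the largest mean exceeds every other mean by at least $t$ standard errors of the estimated difference. For independent normal estimates of equal variance, the optimal probability of correct selection has been known since the 1950s. For general covariance matrices, the available guarantees are of Bonferroni type, and selecting the largest estimate can indeed fall well short of the classical value. We determine the exact worst case. For every $k$, every $t>0$ and every known covariance matrix, some rule attains the classical probability. One can do strictly better unless all pairwise differences have the same variance. The rule shifts the threshold of each pairwise comparison, and the shifts solve a concave maximization problem. The same inequality shows that the balanced critical value of Dunnett and Gupta, after recentering, is valid for subset selection and comparisons with the best under arbitrary covariance.
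\end{abstract}

\section{Introduction}

Many experiments are run to pick a winner. An analyst who compares drug doses or simulated production systems wants to know how much data is needed to identify the best one. \citet{bechhofer} answered this question for independent normal estimates with a common variance. However, estimates are often correlated and of unequal precision. This happens in incomplete block designs, after covariate adjustment, and when simulations share random numbers.

Does the classical answer survive? The natural way to transfer it is to measure each difference of means in units of its own standard error. For two-sided comparisons of all pairs, \citet{tukey} conjectured that this transfer is always conservative. For selection, the literal transfer fails: the rule that picks the largest estimate loses its guarantee. Existing procedures therefore either restrict the covariance matrix or replace Bechhofer's constant by a larger one. This leaves open whether the larger constant is a real cost of dependence or a defect of the rule.

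We show that it is a defect of the rule. Among all covariance matrices, the balanced case is least favourable for selecting the best mean. Thus Bechhofer's constant is the smallest one that is valid for all covariance matrices.

The proof adds the same amount to all pairwise standard errors, which moves the problem towards the balanced one. Along this path, the derivative of the success probability is a sum over pairwise decision boundaries. When the thresholds are chosen optimally, the two sides of each boundary receive equal weight. Log-concavity then determines the sign of their joint contribution.

\subsection{Related Work}

\citet{hall} proved the optimality of Bechhofer's procedure in the balanced case. The same constant underlies one-sided comparisons with a control \citep{dunnett}, subset selection \citep{gupta} and comparisons with the best \citep{hsu}. For independent estimates with unequal variances, selecting the largest estimate need not be minimax \citep{guptamiescke}, and \citet{bergergupta} study minimax subset selection.

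For correlated estimates, \citet{nelson} obtain the balanced constant when all differences have equal variance. Without this assumption, \citet{clark} use the Bonferroni inequality. If the relevant differences are nonnegatively correlated, the inequality of \citet{slepian} gives a small improvement. Recently, \citet{mulgund} proved that the regular simplex has the stochastically largest maximum among Gaussian vectors with unit variances; see also \citet{jin}. This identifies the exact worst case for the standard rule, which is strictly below the balanced value (Section~\ref{sec:fails}).

The device of combining pairwise tests after a skew-symmetric shift appears in \citet{gjn}. They control the error by a union bound, which in our setting is again of Bonferroni type. We use rules of the same form and bound the joint probability sharply. Our analytic tools are the differentiation formula of \citet{plackett} and the log-concavity theorem of \citet{prekopa}. To first order as $t\to0$, our inequality compares perimeters of polyhedral partitions into cells of equal Gaussian measure. That limiting case is covered by the multi-bubble theorem of \citet{milman}.

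Tukey's two-sided conjecture was proved for independent estimates by \citet{hayter} and for three correlated estimates by \citet{brown}; \citet{seo} treat four. We settle the corresponding question for selection, and we do not prove the two-sided conjecture.

\subsection{Outline of The Paper}

Section~\ref{sec:standard} recalls the balanced problem. Section~\ref{sec:setting} introduces the general problem and shows what goes wrong with the usual rule. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:numerical} gives numerical examples. We close with a discussion in Section~\ref{sec:discussion}. All proofs are in the Appendix.

\subsection{Standard Approach}\label{sec:standard}

Let $X_1,\ldots,X_k$ be independent with $X_a\sim\mathcal N(\mu_a,\sigma^2)$. Each difference has standard error $\sqrt2\sigma$. If one mean exceeds all others by at least $t$ such standard errors, then its estimate is the largest with probability at least
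\begin{equation}\label{eq:Pk}
 P_k(t)=\int\Phi(z+\sqrt2\,t)^{k-1}\varphi(z)\,dz .
\end{equation}
Here $\Phi$ and $\varphi$ are the standard normal distribution function and density. To plan an experiment, one solves $P_k(t)=1-\alpha$ and takes enough observations that the smallest gap of interest equals $t$ standard errors.

\section{Selection Under Correlation}\label{sec:setting}

We observe
\[
 X=\mu+Y,\qquad Y\sim\mathcal N(0,V),
\]
where $\mu\in\mathbb R^k$ is unknown, $k\ge2$, and $V$ is known. We allow $V$ to be singular, and assume only that
\[
 d_{ab}=\sqrt{\operatorname{Var}(Y_a-Y_b)}>0\qquad\text{for } a\ne b .
\]
We call $V$ \emph{balanced} if these standard errors are all equal. For $t>0$, define the preference zones
\[
 \Theta_a=\{\mu:\ \mu_a-\mu_b\ge t\,d_{ab}\ \text{ for all } b\ne a\}.
\]
A selection rule $\hat a$ is a possibly randomized function of $X$ with values in $\{1,\ldots,k\}$. The best guarantee that any rule can give is
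\[
 \Gamma(V,t)=\sup_{\hat a}\ \min_a\ \inf_{\mu\in\Theta_a}\mathrm P_\mu(\hat a=a).
\]
Our goal is to find the infimum of $\Gamma(V,t)$ over $V$.

\paragraph{\textit{Notation}.}
We set $d_{aa}=0$. We write $\mathcal A$ for the space of real $k\times k$ matrices $\eta$ with $\eta_{ab}=-\eta_{ba}$, and $\mathbf 1$ for the vector of ones. Inequalities between vectors are understood coordinatewise.

\subsection{The Standard Rule Fails}\label{sec:fails}

For the rule that selects the largest estimate, the Bonferroni inequality guarantees $1-(k-1)\Phi(-t)$. This cannot be raised to $P_k(t)$ when $k\ge3$. Suppose that $Y_1=0$ and that $Y_2,\ldots,Y_k$ are independent. If $\mu_1-\mu_b=t\,d_{1b}$ for all $b$, the rule succeeds with probability $\Phi(t)^{k-1}$. Since $\int\Phi(z+\sqrt2t)\varphi(z)\,dz=\Phi(t)$, Jensen's inequality gives
\[
 \Phi(t)^{k-1}<P_k(t).
\]
Negative correlations make matters worse. By \citet[Theorem 1.1]{mulgund}, the worst case occurs when the $k-1$ differences have common correlation $-1/(k-2)$.

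\section{Recentered Selection}\label{sec:main}

In this example, an index with a precise estimate rarely comes first, because one of its many noisy competitors tends to overshoot. We correct for this by moving the threshold in each comparison. Whatever is granted to $a$ against $b$ is taken from $b$ against $a$. For $\eta\in\mathcal A$, let
\begin{equation}\label{eq:Psi}
 \Psi_a(\eta)=\mathrm P\big(Y_b-Y_a\le(t+\eta_{ab})\,d_{ab}\ \text{ for all } b\ne a\big).
\end{equation}
If $V$ is balanced, then $\Psi_a(0)=P_k(t)$ for all $a$. The following result shows that this value can always be reached for all indices at once.

\begin{theorem}[Comparison with the balanced case]\label{thm:comparison}
For every $V$ and every $t>0$, the maximum of $\min_a\Psi_a(\eta)$ over $\eta\in\mathcal A$ is attained, and
\[
 \max_{\eta\in\mathcal A}\ \min_a\ \Psi_a(\eta)\ \ge\ P_k(t).
\]
The inequality is strict if $V$ is not balanced.
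\end{theorem}

The proof is in Appendix~\ref{app:comparison}.

\subsection{Probability of Correct Selection}

Theorem~\ref{thm:comparison} leads to the following rule. Each function $\log\Psi_a$ is concave, so the first step is a concave maximization problem.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Algorithm 1: Recentered selection}

\smallskip
\textbf{Input:} estimates $X$, covariance matrix $V$, standardized gap $t$.
\begin{enumerate}
\item Find $\eta\in\mathcal A$ that maximizes $\min_a\log\Psi_a(\eta)$.
\item Say that $a$ \emph{beats} $b$ if $X_b-X_a<\eta_{ab}d_{ab}$.
\item Select the index that beats all others. If there is none, select any index.
\end{enumerate}
\end{minipage}}
\end{center}

Since $\eta$ is skew-symmetric, two indices cannot beat each other. Thus at most one index beats all others.

\begin{theorem}[The balanced case is least favourable]\label{thm:minimax}
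For every $V$, every $t>0$ and every $\mu\in\Theta_a$, Algorithm 1 selects $a$ with probability at least $P_k(t)$. Hence
\[
 \Gamma(V,t)\ge P_k(t),
\]
and equality holds if and only if $V$ is balanced.
\end{theorem}

The proof is in Appendix~\ref{app:minimax}.

\begin{remark}[Sample size]
Suppose that we average $n$ independent copies of $X$ and that the best mean leads by at least $\delta$. Let $t>0$ solve $P_k(t)=1-\alpha$. Then
\[
 n\ \ge\ t^2\,\max_{a,b}d_{ab}^2/\delta^2
\]
suffices for correct selection with probability $1-\alpha$. This is Bechhofer's formula with the largest variance of a difference plugged in. The balanced case shows that $t$ cannot be replaced by a smaller constant.
\end{remark}

\begin{remark}[Subset selection and comparisons with the best]\label{rem:mcb}
Take $\eta$ from Algorithm 1, put $w_{ab}=(t+\eta_{ab})d_{ab}$, and define
\[
 \hat S=\{a:\ X_b-X_a\le w_{ab}\ \text{ for all } b\}.
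\]
Let $\mu$ be arbitrary and fix an index $a^*$ with the largest mean. On the event in \eqref{eq:Psi} for $a=a^*$, we have $a^*\in\hat S$ and $\mu_{a^*}-\mu_b\le X_{a^*}-X_b+w_{a^*b}$ for all $b$. Thus, with probability at least $P_k(t)$,
\[
 a^*\in\hat S\qquad\text{and}\qquad
 \max_c\mu_c-\mu_b\le\max_{a\in\hat S}\,(X_a-X_b+w_{ab})\quad\text{for all } b .
\]
The two allowances for each pair add up to $w_{ab}+w_{ba}=2t\,d_{ab}$, exactly as in the balanced procedure of \citet{gupta}.
\end{remark}

\subsection{Symmetric Designs}

In many unbalanced designs no recentering is needed.

\begin{assumption}[Interchangeable pairs]\label{ass:swap}
For all $a\ne b$, there is a permutation $\rho$ with $\rho(a)=b$, $\rho(b)=a$ and $d_{\rho(c)\rho(c')}=d_{cc'}$ for all $c,c'$.
\end{assumption}

\begin{example}[Partially balanced designs]
Suppose that the treatments form a finite abelian group and that $d_{ab}$ depends only on $a-b$. Then $\rho(c)=a+b-c$ satisfies Assumption~\ref{ass:swap}. This covers the intrablock estimates in connected cyclic, group divisible and rectangular designs.
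\end{example}

\begin{proposition}[No recentering under symmetry]\label{prop:sym}
Under Assumption~\ref{ass:swap}, $\Psi_a(0)\ge P_k(t)$ for all $a$ and all $t>0$. More generally, if $S$ is a positive random variable independent of $Y$, then
\[
 \mathrm P\big(Y_b-Y_a\le t\,S\,d_{ab}\ \text{ for all } b\ne a\big)\ge \mathrm E\,P_k(tS).
\]
\end{proposition}

For $\nu S^2\sim\chi^2_\nu$, the right-hand side is the multivariate $t$ probability tabulated by \citet{dunnett}. Thus, in these designs, the one-sided balanced tables remain valid when the error variance is estimated.

\subsection{Estimated Covariance}

In large samples, the guarantee needs neither Gaussian data nor a known covariance matrix.

\begin{proposition}[Asymptotic validity]\label{prop:asym}
Let $\hat\mu_n$ estimate $\mu_n$, with $\sqrt n(\hat\mu_n-\mu_n)\to\mathcal N(0,V)$ in distribution. Suppose that $V$ is positive definite and that $\hat V_n\to V$ in probability. If $\sqrt n\,\mu_n\in\Theta_a$ for all $n$, then Algorithm 1 with input $(\sqrt n\,\hat\mu_n,\hat V_n,t)$ returns an index $\hat a_n$ with
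\[
 \liminf_{n\to\infty}\mathrm P(\hat a_n=a)\ge P_k(t).
\]
\end{proposition}

Both propositions are proved in Appendix~\ref{app:props}.

\section{Numerical Examples}\label{sec:numerical}

Let $k=3$, $t=1$ and $Y=(-G,0,G)$ with $G$ standard normal. The standard rule guarantees only $2\Phi(1)-1\approx0.683$, whereas $P_3(1)\approx0.745$. Take $\eta_{21}=\eta_{23}=0.23$ and $\eta_{13}=0$. Then $\Psi_2=2\Phi(1.23)-1\approx0.781$ and $\Psi_1=\Psi_3=\Phi(0.77)\approx0.779$.

Table~\ref{tab} compares the constants that are valid for all covariance matrices when $k=10$. The values for Theorem~\ref{thm:minimax} are those of \citet{bechhofer}, divided by $\sqrt2$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Required probability & 0.75 & 0.90 & 0.95\\
\hline
$t$ from the Bonferroni inequality & 1.91 & 2.29 & 2.54\\
$t$ from Theorem~\ref{thm:minimax} & 1.60 & 2.11 & 2.42\\
Ratio of sample sizes & 0.70 & 0.85 & 0.91\\
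\hline
\end{tabular}
\caption{Standardized gaps that guarantee correct selection among ten means.}
\label{tab}
\end{table}

\section{Discussion}\label{sec:discussion}

Once gaps are measured in pairwise standard errors, correlation and unequal precision can only make it easier to select the best mean. To realize this gain, the analyst may have to compare estimates against nonzero thresholds.

Several questions remain. Our shifts depend on $t$, so for general $V$ the argument gives no exact guarantee when the scale is estimated. We also do not know whether one can always take $\eta_{ab}d_{ab}=m_a-m_b$, in which case the rule would select the largest of the values $X_a+m_a$. Finally, the proof uses that all comparisons in \eqref{eq:Psi} share one index. Simultaneous intervals for all pairs also involve disjoint comparisons, which our argument does not control.

\appendix

\section*{Appendix}

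Section~\ref{app:aux} constructs the interpolation and computes the derivative along it. Section~\ref{app:proofs} contains the proofs of the results in the main text.

\section{Auxiliary Results}\label{app:aux}

We begin with standard properties of Gaussian distribution functions.

\begin{lemma}\label{lem:cdf}
Let $F$ be the distribution function of a centered Gaussian vector. Then $F$ is log-concave. If the covariance matrix is nonsingular, then $F$ and its first partial derivatives are positive, and $\log F$ is strictly concave. In that case,
\begin{equation}\label{eq:monotone}
 \langle\nabla\log F(z)-\nabla\log F(z'),\,z'-z\rangle>0\qquad\text{for } z\ne z'.
\end{equation}
\end{lemma}

\begin{proof}
Gaussian measures are log-concave \citep{prekopa}. Applying this to translates of an orthant shows that $F$ is log-concave. In the nonsingular case, $F$ and its first partial derivatives are integrals of a positive density. Moreover, $F$ is real analytic, because it is the convolution of a bounded function with a Gaussian density.

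Suppose that $\log F$ is affine on a nontrivial segment. By analyticity, it is affine on the whole line. Since $\log F\le0$, it is constant on that line. But in one direction along the line some coordinate tends to $-\infty$, so that $F\to0$. This contradiction proves strict concavity, which implies \eqref{eq:monotone}.
\end{proof}

\subsection{The Interpolation}

The numbers $d_{ab}$ are distances between points of a Euclidean space. By \citet{schoenberg}, the square root of a Euclidean metric is again a Euclidean metric. Thus there is a centered Gaussian vector $W$ with $\operatorname{Var}(W_a-W_b)=d_{ab}$. Let $Z$ be standard Gaussian in $\mathbb R^k$, and take $Y$, $W$ and $Z$ independent. For $s\ge0$, define
\[
 Y^s=Y+\sqrt{2s}\,W+\frac{s}{\sqrt2}\,Z .
\]
For $a\neq b$,
\[
 \operatorname{Var}(Y^s_a-Y^s_b)=d_{ab}^2+2s\,d_{ab}+s^2=(d_{ab}+s)^2 .
\]
The covariance matrix of $Y^s$ is nonsingular for $s>0$. Set
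\[
 \Psi_a(s,\eta)=\mathrm P\left(\frac{Y_b^s-Y_a^s}{d_{ab}+s}\le t+\eta_{ab}\ \text{ for all } b\ne a\right),
 \qquad m(s)=\sup_{\eta\in\mathcal A}\min_a\Psi_a(s,\eta).
\]
For $s=\infty$, we replace the ratio by its limit $(Z_b-Z_a)/\sqrt2$.

\begin{lemma}\label{lem:cont}
The supremum defining $m(s)$ is attained, and all maximizers lie in a compact set that depends only on $k$ and $t$. The function $m$ is continuous on $[0,\infty]$, and $m(\infty)\ge P_k(t)$.
\end{lemma}

\begin{proof}
The standardized differences are pathwise continuous in $s\in[0,\infty]$, and each is standard normal. By dominated convergence, $\Psi_a$ is jointly continuous on $[0,\infty]\times\mathcal A$.

For fixed $a$ and $s$, the $k-1$ standardized differences have the joint law of the inner products of unit vectors with a standard Gaussian vector in $\mathbb R^{k-1}$. Hence
\[
 \Psi_a(s,0)\ge c_0:=\mathrm P(\chi^2_{k-1}\le t^2)>0 .
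\]
On the other hand, $\Psi_a(s,\eta)\le\Phi(t+\eta_{ab})$ for every $b\ne a$. By skew-symmetry, any $\eta$ with $\min_a\Psi_a(s,\eta)\ge c_0$ therefore satisfies $|\eta_{ab}|\le t-\Phi^{-1}(c_0)$ for all $a,b$. Thus $m$ is the maximum of a jointly continuous function over a fixed compact set. Finally, $\Psi_a(\infty,0)=P_k(t)$ for all $a$.
\end{proof}

\subsection{The Derivative Along the Path}

Let $k\ge3$, and fix $s\in(0,\infty)$ and $\eta\in\mathcal A$. For $a\ne b$, write
\[
 \ell_{ab}=d_{ab}+s,\qquad \xi_{ab}=\eta_{ab}\ell_{ab},\qquad w_{ab}=t\,\ell_{ab}+\xi_{ab},
\]
and put $\ell_{aa}=0$. Note that $\xi$ is skew-symmetric.

For $c\notin\{a,b\}$, regress $Y_c^s-Y_a^s$ on $Y_b^s-Y_a^s$. The coefficient and the residual are
\[
 \beta^{ab}_c=\frac{\ell_{ab}^2+\ell_{ac}^2-\ell_{bc}^2}{2\ell_{ab}^2},\qquad
 R^{ab}_c=Y_c^s-Y_a^s-\beta^{ab}_c\,(Y_b^s-Y_a^s).
\]
Since $\beta^{ba}_c=1-\beta^{ab}_c$, we have $R^{ab}_c=R^{ba}_c$. Let $h_{ab}=h_{ba}$ be the distribution function of the nonsingular Gaussian vector $(R_c^{ab})_{c\ne a,b}$. Define
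\[
 z^{ab}_c=w_{ac}-\beta^{ab}_c\,w_{ab},\qquad
 f_{ab}=\frac1{\ell_{ab}}\,\varphi\Big(\frac{w_{ab}}{\ell_{ab}}\Big)\,h_{ab}(z^{ab})>0 .
\]
Finally, for distinct $a,b,c$, set
\begin{align}
 v^{ab}_c&=\ell_{ab}+\ell_{ac}-\ell_{bc}-2\ell_{ab}\beta^{ab}_c
 =\frac{(\ell_{bc}-\ell_{ac})(\ell_{ac}+\ell_{bc}-\ell_{ab})}{\ell_{ab}},\label{eq:v}\\
 \gamma_{abc}&=\xi_{ab}+\xi_{bc}+\xi_{ca}.\notag
\end{align}
The quantity $\gamma_{abc}$ is invariant under cyclic permutations of its indices, and $\gamma_{acb}=-\gamma_{abc}$.

\begin{lemma}\label{lem:derivative}
For distinct $a,b,c$,
\begin{equation}\label{eq:shift}
 z_c^{ba}-z_c^{ab}=-t\,v_c^{ab}+\gamma_{abc}.
\end{equation}
Furthermore, for every $a$,
\begin{equation}\label{eq:derivative}
 -2t\,\partial_s\Psi_a(s,\eta)=\sum_{b\ne a}f_{ab}\,\big\langle\nabla\log h_{ab}(z^{ab}),\ z^{ba}-z^{ab}\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Using $\beta_c^{ba}=1-\beta_c^{ab}$ and $w_{ab}+w_{ba}=2t\,\ell_{ab}$,
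\begin{align*}
 z_c^{ba}-z_c^{ab}&=w_{bc}-w_{ac}-w_{ba}+\beta_c^{ab}(w_{ab}+w_{ba})\\
 &=t\,(\ell_{bc}-\ell_{ac}-\ell_{ab}+2\ell_{ab}\beta_c^{ab})+\xi_{bc}+\xi_{ca}+\xi_{ab}.
\end{align*}
This proves \eqref{eq:shift}.

Now fix $a$. Let $F$ be the distribution function of $(Y_b^s-Y_a^s)_{b\ne a}$, so that $\Psi_a(s,\eta)=F((w_{ab})_{b\ne a})$. All derivatives of $F$ below are evaluated at this point. The covariance matrix of the differences and its derivative in $s$ are
\[
 C_{bc}=\tfrac12(\ell_{ab}^2+\ell_{ac}^2-\ell_{bc}^2),\qquad
 \dot C_{bc}=\ell_{ab}+\ell_{ac}-\ell_{bc}.
\]
Both formulas also hold for $b=c$. Moreover, $\partial_sw_{ab}=w_{ab}/\ell_{ab}$. By the formula of \citet{plackett}, the derivative of a nonsingular Gaussian distribution function with respect to its covariance matrix, in the direction $\dot C$, is $\frac12\sum_{b,c}\dot C_{bc}\partial_b\partial_cF$. Hence
\begin{equation}\label{eq:heat}
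 \partial_s\Psi_a=\frac12\sum_{b,c\ne a}\dot C_{bc}\,\partial_b\partial_cF+\sum_{b\ne a}\frac{w_{ab}}{\ell_{ab}}\,\partial_bF .
\end{equation}

The residuals $R_c^{ab}$ are independent of $Y_b^s-Y_a^s$. Conditioning on this difference gives $\partial_bF=f_{ab}$. Differentiating the formula for $f_{ab}$ in $w_{ac}$ and in $w_{ab}$ gives
\begin{align}
 \partial_b\partial_cF&=f_{ab}\,\partial_c\log h_{ab}(z^{ab}),\qquad c\ne a,b,\label{eq:mixed}\\
 \partial_b^2F&=-\frac{w_{ab}}{\ell_{ab}^2}\,\partial_bF-\sum_{c\ne a,b}\beta_c^{ab}\,\partial_b\partial_cF.\label{eq:pure}
\end{align}
Insert \eqref{eq:pure} into \eqref{eq:heat}. As $\dot C_{bb}=2\ell_{ab}$, the first derivatives cancel, and
\[
 2\,\partial_s\Psi_a=\sum_{b\ne a}\ \sum_{c\ne a,b}v_c^{ab}\,\partial_b\partial_cF .
\]
The matrix $\partial_b\partial_cF$ is symmetric in $(b,c)$, while $\gamma_{abc}$ is skew-symmetric in $(b,c)$. Therefore
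\[
 \sum_{b\ne a}\ \sum_{c\ne a,b}\gamma_{abc}\,\partial_b\partial_cF=0 .
\]
Together with \eqref{eq:shift}, the last two displays give
\[
 -2t\,\partial_s\Psi_a=\sum_{b\ne a}\ \sum_{c\ne a,b}(z_c^{ba}-z_c^{ab})\,\partial_b\partial_cF .
\]
Equation \eqref{eq:derivative} now follows from \eqref{eq:mixed}.
\end{proof}

Next we record the first-order condition for the shifts. The derivative of $(\Psi_a(s,\cdot))_a$ at $\eta$ is the linear map $L:\mathcal A\to\mathbb R^k$ given by
\[
 (L\zeta)_a=\sum_{b\ne a}f_{ab}\,\ell_{ab}\,\zeta_{ab}.
\]

\begin{lemma}\label{lem:balance}
Suppose that $\eta$ attains $m(s)$. Then there is a vector $\pi$ with positive entries and $\sum_a\pi_a=1$ such that the range of $L$ is $\pi^\perp$ and
\begin{equation}\label{eq:balance}
 \pi_af_{ab}=\pi_bf_{ba}\qquad\text{for all } a\ne b .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_k$ be the standard basis and $E^{ab}=e_ae_b^\intercal-e_be_a^\intercal$. Then
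\[
 LE^{ab}=\ell_{ab}\,(f_{ab}\,e_a-f_{ba}\,e_b).
\]
The vectors $LE^{ak}$, $a<k$, are linearly independent, so $L$ has rank at least $k-1$. If $L$ were onto, there would be a $\zeta$ with $L\zeta=\mathbf 1$. A small step in direction $\zeta$ would then increase every $\Psi_a$, contradicting optimality. Hence the range of $L$ is $\pi^\perp$ for some $\pi\ne0$.

Orthogonality of $\pi$ and $LE^{ab}$ is exactly \eqref{eq:balance}. Since all $f_{ab}$ are positive, the entries of $\pi$ are nonzero and have the same sign. We can therefore normalize $\pi$ as claimed.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:comparison}}\label{app:comparison}

\begin{proof}
The maximum in the theorem is $m(0)$, and it is attained by Lemma~\ref{lem:cont}. If $V$ is balanced, take $\eta=0$. From now on, assume that $V$ is not balanced. In particular, $k\ge3$. We will show that $m$ is strictly decreasing on $[0,\infty)$.

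Fix $s\in(0,\infty)$. Let $\eta$ attain $m(s)$, and let $\pi$ be as in Lemma~\ref{lem:balance}. Set
\[
 g_a=-\partial_s\Psi_a(s,\eta),\qquad \kappa=\sum_a\pi_ag_a .
\]
Multiply \eqref{eq:derivative} by $\pi_a$, sum over $a$, and group the terms $(a,b)$ and $(b,a)$. By \eqref{eq:balance} and $h_{ab}=h_{ba}$,
\[
 2t\,\kappa=\sum_{a<b}\pi_af_{ab}\,
 \big\langle\nabla\log h_{ab}(z^{ab})-\nabla\log h_{ab}(z^{ba}),\ z^{ba}-z^{ab}\big\rangle .
\]
By \eqref{eq:monotone}, $\kappa\ge0$, with equality only if $z^{ab}=z^{ba}$ for all pairs.

Suppose that $\kappa=0$. Then \eqref{eq:shift} gives $t\,v_c^{ab}=\gamma_{abc}$ for all distinct $a,b,c$. Cyclic invariance of $\gamma$ implies
\[
 v_c^{ab}=v_a^{bc}=v_b^{ca}.
\]
The triangle inequality for $d$ gives $\ell_{ac}+\ell_{bc}-\ell_{ab}\ge s>0$ for every triple. Thus, by \eqref{eq:v}, these three equal numbers have the signs of
\[
 \ell_{bc}-\ell_{ca},\qquad \ell_{ca}-\ell_{ab},\qquad \ell_{ab}-\ell_{bc},
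\]
respectively. The three differences have a common sign and sum to zero, so they all vanish. As the triple was arbitrary, $V$ is balanced, which is a contradiction. Hence $\kappa>0$.

The vector $\kappa\mathbf 1-g$ is orthogonal to $\pi$. By Lemma~\ref{lem:balance}, it equals $L\zeta$ for some $\zeta\in\mathcal A$. The functions $\Psi_a$ are smooth on $(0,\infty)\times\mathcal A$, so for every $a$,
\[
 \Psi_a(s-\epsilon,\eta+\epsilon\zeta)=\Psi_a(s,\eta)+\epsilon\,\big(g_a+(L\zeta)_a\big)+o(\epsilon)
 =\Psi_a(s,\eta)+\epsilon\kappa+o(\epsilon).
\]
Consequently, $m(s-\epsilon)>m(s)$ for all sufficiently small $\epsilon>0$.

This holds at every $s\in(0,\infty)$. The continuous function $m$ can therefore attain its maximum over an interval $[s_1,s_2]\subset[0,\infty)$ only at $s_1$. Thus $m$ is strictly decreasing, and Lemma~\ref{lem:cont} gives
\[
 m(0)>m(1)\ge m(\infty)\ge P_k(t).\qedhere
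\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

\begin{proof}
For $\mu\in\Theta_a$, we have $X_b-X_a\le Y_b-Y_a-t\,d_{ab}$. Hence $a$ beats all other indices whenever $Y_b-Y_a<(t+\eta_{ab})d_{ab}$ for all $b\ne a$. This event has probability $\Psi_a(\eta)$. By Theorem~\ref{thm:comparison}, Algorithm 1 has the stated guarantee, and $\Gamma(V,t)>P_k(t)$ if $V$ is not balanced.

It remains to show that $\Gamma(V,t)\le P_k(t)$ when all $d_{ab}$ equal some $d$. We use the classical Bayes argument, with a diffuse prior on the common level. Let $\theta_a=td\,(e_a-k^{-1}\mathbf 1)$. Draw $A$ uniformly from $\{1,\ldots,k\}$ and $U$ uniformly from $[-M,M]$, with $A$, $U$ and $Y$ independent. Set $\mu=\theta_A+U\mathbf 1\in\Theta_A$. Writing $\bar Y$ for the average of the coordinates of $Y$, we have
\[
 X=D+(U+\bar Y)\mathbf 1,\qquad D=\theta_A+Y-\bar Y\mathbf 1 .
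\]
Conditionally on $(A,Y)$, the laws of $U+\bar Y$ and $U$ are within total variation distance $|\bar Y|/(2M)$. Replacing $X$ by $D+U\mathbf 1$ therefore changes the success probability of any rule by at most $\mathrm E|\bar Y|/(2M)$.

After this replacement, the rule is a randomized function of $D$. Given $A=a$, the vector $D$ is Gaussian with mean $\theta_a$ and covariance matrix $\frac{d^2}{2}(I-k^{-1}\mathbf 1\mathbf 1^\intercal)$. The Bayes rule selects the largest coordinate of $D$ and succeeds with probability $P_k(t)$. Thus
\[
 \Gamma(V,t)\le P_k(t)+\frac{\mathrm E|\bar Y|}{2M},
\]
and we let $M\to\infty$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:sym} and~\ref{prop:asym}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
The set $\{\eta\in\mathcal A:\min_a\Psi_a(\eta)\ge P_k(t)\}$ is nonempty by Theorem~\ref{thm:comparison} and convex by Lemma~\ref{lem:cdf}. The joint law of the differences $Y_b-Y_a$ is determined by $(d_{ab})$. Hence the set is invariant under the group of permutations that preserve $d$. Averaging over this group gives an invariant element $\eta$ of the set. By Assumption~\ref{ass:swap}, $\eta_{ab}=\eta_{ba}=-\eta_{ab}$, so $\eta=0$. This holds for every $t>0$, and the second claim follows by conditioning on $S$.
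\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
We first show that the maximizer $\eta(V)$ is unique when $V$ is positive definite. Suppose that two maximizers differ in row $a$. By Lemma~\ref{lem:cdf}, at their midpoint all $\Psi_b$ are at least $m(0)$, and $\Psi_a>m(0)$. Decrease $\eta_{ab}$ slightly for every $b\ne a$, and increase $\eta_{ba}$ accordingly. This keeps $\Psi_a>m(0)$ and strictly increases every other $\Psi_b$, contradicting the definition of $m(0)$.

The functions $\Psi_a$ are jointly continuous in $(V,\eta)$, and the maximizers lie in the compact set of Lemma~\ref{lem:cont}. Uniqueness therefore implies that $\eta(\cdot)$ is continuous at $V$. Let $\hat\eta$ and $\hat d$ be computed from $\hat V_n$. Then $\hat\eta_{ab}\hat d_{ab}\to\eta_{ab}(V)\,d_{ab}$ in probability.

Write $Y_n=\sqrt n(\hat\mu_n-\mu_n)$. Since $\sqrt n\,\mu_n\in\Theta_a$, the algorithm selects $a$ whenever
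\[
 Y_{n,b}-Y_{n,a}<t\,d_{ab}+\hat\eta_{ab}\hat d_{ab}\qquad\text{for all } b\ne a .
\]
By Slutsky's theorem, the probability of this event converges to $\Psi_a(\eta(V))\ge P_k(t)$.
\end{proof}

\end{document}
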